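\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\s}{\Sigma}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ch}{\mathsf T}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Quantum $\lambda$--lengths and the skein algebra of arcs and links}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We lift to the quantum level the Poisson homomorphism of Roger and Yang from the algebra of curves on a punctured surface to the functions on its decorated Teichm\"uller space. Each ideal triangulation gives an embedding of the skein algebra of arcs and links into an algebra of matrices of Laurent polynomials in quantum $\lambda$--lengths. We describe the image by the condition of being Laurent in every triangulation. As a consequence of the construction, we prove that the bracelets of this skein algebra have positive structure constants.
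\end{abstract}

\section{Introduction}

The skein algebra of arcs and links of a punctured surface $\s$ was introduced by Roger and Yang \cite{RY} in order to quantize Penner's decorated Teichm\"uller space $\T^d(\s)$ \cite{Pe}. It deforms a Poisson algebra of curves $\C(\s)$. Their main theorem says that traces, $\lambda$--lengths and horocycle lengths $r(v)$ define a homomorphism of Poisson algebras
\[\Phi\colon\C(\s)\to C^\infty(\T^d(\s)).\]
This ties the skein algebra to the geometry to first order in the deformation parameter. They asked whether $\Phi$ is injective and what its image is. They also observed that curves are Laurent polynomials in the $\lambda$--lengths of a triangulation, and asked what this becomes in the skein algebra itself.

The first two questions are classical and are now well understood. Injectivity is due to Moon and Wong \cite{MW}. Li \cite{Li} showed that, with at least two punctures and apart from small spheres, the image is the ring of regular functions on an open part of a cluster variety. On the quantum side, Muller \cite{Mu} proved a Laurent phenomenon for marked points on a boundary. Bloomquist, Karuo and L\^e \cite{BKL} constructed quantum traces, and Huang and Wang \cite{HW} generalized quantum cluster structures, in the presence of Roger--Yang punctures. These constructions need an additional marked point at which the puncture-skein relation is not imposed. For the original algebra, \cite{BKL} embeds an associated graded algebra in a quantum torus. The difficulty is that two edges which share a puncture do not $q$--commute.

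The goal of this paper is to quantize $\Phi$ itself, without adding anything to the surface. Throughout, $\s$ is a closed connected oriented surface minus a set $V$ of $n\geq1$ punctures, with $\chi(\s)<0$. We work with the skein algebra $\AS_q(\s)$ over $\Bbbk[V^{\pm1}]$, where $\Bbbk=\Z[q^{\pm1/2}]$. The algebra of \cite{RY} is obtained from it by putting $q=e^{h/4}$ and completing.

Let $T$ be an ideal triangulation, possibly with self-folded triangles. Choose a tangent direction at each puncture, the \emph{cilium}, and measure from it the counterclockwise angle $\theta\in(0,2\pi)$ of each end of an edge. The \emph{quantum torus of $\lambda$--lengths} $X_T$ is the $\Bbbk$--algebra with an invertible generator $x_e$ for each edge, and relations
\[x_ex_f=q^{\Lambda(e,f)}x_fx_e,\qquad\Lambda(e,f)=\sum\operatorname{sgn}(\theta_f-\theta_e).\]
The sum is over the pairs formed by an end of $e$ and an end of $f$ at the same puncture.

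\begin{theorem}\label{A}
For every ideal triangulation $T$ there is an injective homomorphism of $\Bbbk[V^{\pm1}]$--algebras
\[\Phi_T\colon\AS_q(\s)\to\operatorname{Mat}_{2^n}\big(X_T[V^{\pm1}]\big).\]
When $q^{1/2}=1$, $x_e=\lambda(e)$ and $v=r(v)$, the matrix of a generalized link $\alpha$ becomes $\Phi(\alpha)$ times a permutation matrix.
\end{theorem}

The Poisson property of $\Phi$ is the first order term of this statement (Remark~\ref{Poisson}).

The next step is to find the image. Rows and columns are indexed by $\{\pm1\}^V$, or equivalently by the subsets $S\subset V$ on which the sign is negative. We call the row of $S=\emptyset$ the \emph{top row}. Grade $X_T$ by $\Z^V$ by counting the ends of edges at each puncture, and let $\mathbf 1_S$ be the indicator vector of $S$. Let $U_S\subset X_T$ consist of the elements of degree $\mathbf 1_S$ which remain Laurent polynomials after every change of triangulation (Section~\ref{image}).

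\begin{theorem}\label{B}
The top row of $\Phi_T$ is an isomorphism of $\Bbbk[V^{\pm1}]$--modules
\[\AS_q(\s)\cong\bigoplus_{S\subset V}U_S[V^{\pm1}].\]
\end{theorem}

No surface is excluded here. The proof uses Li's theorems at $q=1$, on which our other results do not depend.

Finally, $\Phi_T$ detects positivity. A diagram is \emph{reduced} if it has no crossing, no trivial or peripheral loop, and at most one end at each puncture. Its \emph{bracelet} $[C]$ is obtained by replacing each family of $j$ parallel loops $\delta$ by $\Ch_j(\delta)$, where $\Ch_j(z+z^{-1})=z^j+z^{-j}$. If $\alpha$ is an arc of $C$, let $\bar\alpha$ be the loop surrounding it. The \emph{refined bracelet} $\{C\}$ is obtained from $[C]$ by replacing each factor $\alpha\,\Ch_j(\bar\alpha)$ by
\[\alpha\big(\Ch_j(\bar\alpha)-\Ch_{j-1}(\bar\alpha)+\dots+(-1)^j\big).\]
When the puncture variables are set to $1$, this is $\Ch_{2j+1}(\alpha)$.

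\begin{theorem}\label{C}
\begin{enumerate}
\item[(a)] The bracelets form a basis of $\AS_q(\s)$ with structure constants in $\N[q^{\pm1/2},V^{\pm1}]$. An element $a$ has nonnegative coefficients in this basis if and only if, for every $T$, all entries of $\Phi_T(a)$ have nonnegative coefficients.
\item[(b)] If $\s$ is not a sphere with three or four punctures, the refined bracelets also form a basis with structure constants in $\N[q^{\pm1/2},V^{\pm1}]$.
\end{enumerate}
\end{theorem}

The exceptions in (b) are necessary (Remark~\ref{small}). Karuo \cite{Ka} conjectured that $\AS_q(\s)$ has a positive basis built from polynomials of Chebyshev type, and proved lower bounds for such bases. Positivity for the Kauffman bracket skein algebra and for Muller's algebra is due to Mandel and Qin \cite{MQ} and, for closed surfaces, to Arthamonov, Sarafannikov and Solovyev \cite{ASS}. Those algebras have no puncture-skein relation.

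Several of our tools come from elsewhere. Opening punctures in order to apply Muller's theorem is how L\^e \cite{Le} recovers the quantum trace of Bonahon and Wong \cite{BW}. Our negative ends are skein versions of the notched ends of \cite{FT,MW}, and exchanging signs corresponds to the Weyl group action of \cite{FG,GS}. The degrees in Section~\ref{degrees} are the tropical points of \cite{FG}, and highly twisted triangulations are used for a similar purpose in \cite{MQ}. The passage from (a) to (b) adapts to arcs the induction of \cite{ASS}.

\section{Algebraic aspects}

\subsection{The signed skein algebra}

By a \emph{link} we mean a generalized framed link in the sense of \cite{RY}. Its ends lie on $V\times(0,1)$ at distinct heights, and the product stacks the left factor on top. The \emph{positive} resolution of a crossing is the one in which the upper strand turns left.

Suppose that two ends of a link $D$ at $v$ are consecutive in height. Let $P$ be obtained by following the upper strand towards $v$, going clockwise around $v$, and leaving along the lower strand. Define $N$ in the same way, going counterclockwise. The relations of $\AS_q(\s)$ are the Kauffman relations
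\begin{equation}\tag{K}
\text{crossing}=q\,(\text{positive})+q^{-1}(\text{negative}),\qquad\text{trivial loop}=-q^2-q^{-2},
\end{equation}
the value $q+q^{-1}$ for a small loop around a puncture, and the puncture-skein relation $vD=q^{1/2}P+q^{-1/2}N$. They show that the bracelets span $\AS_q(\s)$.

A \emph{signed link} is a link whose ends avoid the directions of the cilia, also during isotopies, and carry signs $\pm1$. It is \emph{plain} if all signs are positive. Its degree $d(D)\in\Z^V$ is the sum of the signs at each puncture. To \emph{turn} an end is to drag it once counterclockwise around its puncture. Up to isotopy, this is the same as moving it across the cilium.

We adjoin commuting invertible variables $H_v$ with
\[H_vD=q^{2d_v(D)}DH_v,\]
and write coefficients on the left. The \emph{weight} at a point of $v\times(0,1)$ is $q^{-2k}H_v$, where $k$ is the sum of the signs of the ends above that point. Thus it is the coefficient obtained by inserting $H_v$ at that height.

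\begin{definition}
The \emph{signed skein algebra} $\K$ is spanned over $\Bbbk[H^{\pm1}]$ by signed links, subject to {\rm(K)} and the following relations.
\begin{enumerate}
\item[\rm(L)] A small loop around $v$, at a point of weight $\mu$, equals $\mu+\mu^{-1}$.
\item[\rm(T)] Turning an end of sign $s$ multiplies a link by $q^{-1}\mu^s$, where $\mu$ is the weight just above that end.
\item[\rm(Z)] A small trivial arc whose ends are consecutive and have the same sign is $0$.
\item[\rm(J)] If two consecutive ends have opposite signs and the upper one has the larger angle, then $D=q^{-1/2}(\mu^sP+N)$. Here $s$ is the sign of the lower end and $\mu$ is the weight between the two ends.
\end{enumerate}
\end{definition}

The relations are compatible with stacking and with the degree. They are also preserved when we reverse all signs at $v$ and invert $H_v$. This gives commuting involutive automorphisms $w_v$ of $\K$.

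For two consecutive ends, let $D_>$ be the local picture without crossing in which the upper end has the larger angle. Let $D_<$ be the same diagram with the two strands exchanging heights, the signs staying at their heights. Slide the ends of $D_<$ past each other and resolve the crossing so created. Using only (K), we get
\begin{equation}\label{swap}
D_<=qD_>+q^{-1}D_\circ.
\end{equation}
In $D_\circ$ the two strands are joined by a short cap, and a small trivial arc is left at $v$, with the larger angle at its upper end. In particular, the plain edges of $T$ satisfy $ef=q^{\Lambda(e,f)}fe$ in $\K$. For an edge with both ends at one puncture we fix the order of their heights once and for all.

\subsection{Laurent expansions}

Open each puncture into a small hole along its cilium. This gives a surface $\widehat\s$ with one marked point on each boundary component, and boundary arcs $\partial_v$. Plain links modulo (K) and (Z) form Muller's skein algebra of $\widehat\s$.

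Let $e_v$ be the edge of $T$ having the end of largest angle at $v$, and let $e'_v$ be obtained by turning that end. The edges of $T$, the $e'_v$ and the $\partial_v$ form a triangulation $\widehat T$ of $\widehat\s$, with an extra triangle $(e_v,e'_v,\partial_v)$ for each $v$. We use two known facts.
\begin{enumerate}
\item[(M1)] Every plain link, multiplied by a suitable monomial in the interior arcs of $\widehat T$, is a polynomial in the arcs of $\widehat T$. This embeds Muller's algebra in the quantum torus on these arcs \cite[Section 6]{Mu}.
\item[(M2)] Under this embedding, the bracelet of a diagram without crossings or trivial components has coefficients in $\N[q^{\pm1/2}]$ \cite[Theorem 1.2]{MQ}.
\end{enumerate}

\begin{lemma}\label{clear}
For every $F\in\K$ there is a monomial $m$ in the edges of $T$ such that $Fm$ is a polynomial in these edges over $\Bbbk[H^{\pm1}]$.
\end{lemma}

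\begin{proof}
Stack enough edges under $F$ to remove all negative ends by (J), and apply (M1). By (T), $e'_v$ is $e_v$ times a monomial in $q$ and $H_v$. Up to framing, $\partial_v$ is a trivial arc with one end turned, so it vanishes by (T) and (Z).
\end{proof}

Let $\widehat X_T$ be the quantum torus obtained from $X_T$ by adjoining the commuting variables $H_v^{\pm1}$, with $H_vx_e=q^{2d_v(e)}x_eH_v$.

\begin{proposition}\label{Psi}
There is a unique algebra homomorphism $\Psi_T\colon\K\to\widehat X_T$ over $\Bbbk$ with $\Psi_T(e)=x_e$ and $\Psi_T(H_v)=H_v$. It sends the plain bracelets of {\rm(M2)} to elements with nonnegative coefficients.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{clear}. We construct the map in three steps.

\medskip\noindent\emph{Step 1: plain links.}
By (M1) the $\partial_v$ occur with nonnegative exponents in the expansion of a link, so we may set them to $0$. In this step, equalities hold in the resulting quantum torus on the edges and the $e'_v$.

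For two consecutive ends, let $\tau_{\rm up}$ and $\tau_{\rm low}$ denote the turning of the upper and of the lower one. Moving the upper end of $D_>$ just across the cilium gives a picture without crossing in which it has the smaller angle. Exchanging heights in that picture gives $\tau_{\rm low}D_<$. Using \eqref{swap} twice,
\[\tau_{\rm up}D_>=q\,\tau_{\rm low}D_<=q^2\tau_{\rm low}D_>+\tau_{\rm low}D_\circ.\]
The last link contains a copy of $\partial_v$, so it vanishes. Hence $\tau_{\rm up}=q^2\tau_{\rm low}$.

Place the chosen end of $e_v$ highest, and define $H_v$ by $e'_v=q^{-1}H_ve_v$. Let $D$ have $k$ ends at $v$, and let $\tau_i$ turn the $i$th from the top. Comparing $\tau_i$ with $\tau_{k+1}$ on $De_v$ and cancelling $e_v$ gives
\[\tau_iD=q^{2(k-i)+1}DH_v.\]
Apply this to $e_vD$ with $i=1$. We find $H_v(e_vD)=q^{2d_v(e_vD)}(e_vD)H_v$ for all $D$, including the empty link. Therefore $H_vD=q^{2k}DH_v$ and $\tau_iD=q^{1-2i}H_vD$, which is (T). The $H_v$ commute, being ratios of links of equal degree. So our torus is $\widehat X_T$, and the claim on coefficients follows from (M2).

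\medskip\noindent\emph{Step 2: dominant links.}
Call a signed link \emph{dominant} if, at each puncture, the sum of the signs below any height is nonnegative. A \emph{pair} is a negative end immediately above a positive one. We evaluate a dominant link by applying (J) to pairs until it is plain. The isotopy which arranges the angles as in (J) is canonical, since the angles vary in intervals. Distinct pairs lie in disjoint horizontal slabs, and resolving one does not change the weights at the others. So the value is well defined, and it respects (K) as well as (J) for pairs. We check the other relations among dominant links.

First, (T) implies (L). Stack $e_v$ underneath if necessary, so that there is an end below the loop. Slide the loop down to just above the first such end, of sign $s$, and resolve the crossing. This gives $q\tau+q^{-1}\tau^{-1}$, which acts as $\mu^s+\mu^{-s}$.

We prove (T) by induction on the number of negative ends. If some pair does not contain the end to be turned, we resolve that pair first. Otherwise the end belongs to a pair. Let $\mu$ be the weight inside the pair, so that the weight just above it is $q^{-2}\mu$. In $D_>$ the resolution $P$ is the short cap $A$, and $N$ is the long connection $B$ across the cilium. In $D_<$ we have $P=B$ and $N=A$. By \eqref{swap}, and by (L) for fewer negative ends,
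\begin{align*}
q^{1/2}D_<&=q(\mu A+B)+q^{-1}\big(-\mu(q^2+q^{-2})+q^{-2}\mu+q^2\mu^{-1}\big)A\\
&=q\mu^{-1}(\mu P+N).
\end{align*}
The links $P$ and $N$ do not change when an end crosses the cilium. If the upper end crosses counterclockwise, we pass from a picture of type $D_>$ to one of type $D_<$, with factor $q\mu^{-1}=q^{-1}(q^{-2}\mu)^{-1}$. If the lower end does, we pass the other way, with factor $q^{-1}\mu$. These are the factors in (T).

For (Z), rotate the trivial arc once around $v$. The link is unchanged, while (T) multiplies it by $q^{-4}\mu^{2s}$, where $\mu$ is the weight above the arc. Since $\widehat X_T$ is a domain, its value is $0$.

It remains to check (J) for a positive end immediately above a negative one. After resolving pairs lower down, we have three consecutive ends $a,b,c$ with signs $+,-,+$, and we may take $\theta_a>\theta_b>\theta_c$. Let $\mu$ be the weight above $a$. Let $D_a$, $D_b$, $D_c$ be the pictures without crossing in which the named strand goes straight to $v$ and the other two are joined. Resolving $(b,c)$ gives $P=D_a$, while $N$ passes under $a$. By (K) and (T), $N=q\,(q^{-1}\mu)^{-1}D_c+q^{-1}D_b$. Resolving $(a,b)$, with inner weight $q^{-2}\mu$, gives $P=D_c$, while $N$ passes over $c$. Now $N=q\,(q^{-1}\mu)D_a+q^{-1}D_b$. In both cases (J) gives
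\[q^{-1/2}\big(\mu D_a+q^{-1}D_b+q^2\mu^{-1}D_c\big).\]

\medskip\noindent\emph{Step 3: all links.}
Put $\Psi_T(D)=\Psi_T(Dm)\Psi_T(m)^{-1}$, where $m$ is a monomial in the edges such that $Dm$ is dominant. By Step 2, and since such monomials $q$--commute, this does not depend on $m$. Every relation of $\K$ becomes a relation among dominant links after multiplication by a suitable $m$. So $\Psi_T$ is defined on $\K$, and it commutes with right multiplication by edges and by the $H_v$. Given $D$ and $D'$, write $D'm=p$ as in Lemma~\ref{clear}. Then
\[\Psi_T(DD')\Psi_T(m)=\Psi_T(D)\Psi_T(p)=\Psi_T(D)\Psi_T(D')\Psi_T(m),\]
so $\Psi_T$ is multiplicative.
\end{proof}

\subsection{The algebra homomorphism}

For $\eta\in\Z^V$, let $\ev_\eta\colon\widehat X_T\to X_T$ move the variables $H_v$ to the left and substitute $H_v=q^{\eta_v}$. If $a$ has degree $d$, then
\begin{equation}\label{ev}
\ev_\eta(ab)=\ev_\eta(a)\,\ev_{\eta-2d}(b).
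\end{equation}

Let $\alpha$ be a link with ends off the cilia, and let $\varepsilon\in\{\pm1\}^V$. Give the ends at each $v$ alternating signs, starting with $\varepsilon_v$ at the top. Call the result $\alpha^\varepsilon$, and let $n_v(\alpha^\varepsilon)$ be its number of negative ends at $v$. The vector $\varepsilon'=\varepsilon-2d(\alpha^\varepsilon)$ is obtained from $\varepsilon$ by changing the sign wherever $\alpha$ has an odd number of ends. We define $\Phi_T(\alpha)$ by
\[\Phi_T(\alpha)_{\varepsilon,\varepsilon'}=\prod_vv^{-n_v(\alpha^\varepsilon)}\ \ev_\varepsilon\Psi_T(\alpha^\varepsilon),\]
the other entries being zero.

\begin{proposition}\label{hom}
This defines an algebra homomorphism on $\AS_q(\s)$.
\end{proposition}

\begin{proof}
Under $\ev_\varepsilon$ every weight becomes $q^{\pm1}$, and the weight just above an end of sign $s$ becomes $q^s$. The factor in (T) is therefore $1$, so ends may cross the cilia freely and $\Phi_T(\alpha)$ is an isotopy invariant. Relation (L) gives $q+q^{-1}$. Any two consecutive ends have opposite signs, and (J) gives $q^{1/2}P+q^{-1/2}N$. Since $P$ and $N$ have one negative end fewer, the factor $v^{-n_v}$ makes this the puncture-skein relation. Finally $(\alpha\beta)^\varepsilon=\alpha^\varepsilon\beta^{\varepsilon'}$, so \eqref{ev} gives $\Phi_T(\alpha\beta)=\Phi_T(\alpha)\Phi_T(\beta)$.
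\end{proof}

We write $\ev_+$ for $\eta=(1,\dots,1)$, and $\langle C\rangle_T=\ev_+\Psi_T([C])$, the diagram $C$ being taken plain. If $C$ is reduced and ends at the set $S$, the top row of $\Phi_T([C])$ has the single entry $\langle C\rangle_T$, in column $S$.

\section{Relationship with hyperbolic geometry}

\subsection{The classical limit}

\begin{lemma}\label{limit}
When $q^{1/2}=1$, $H_v=1$ and $x_e=\lambda(e)$, the element $\Psi_T(D)$ becomes $\Phi(D)\prod_vr(v)^{n_v(D)}$, where $\Phi$ is applied to the underlying curve.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{RY}, the second expression is multiplicative and satisfies the specialized relations of $\K$. The two homomorphisms agree on the edges, hence everywhere by Lemma~\ref{clear}.
\end{proof}

\begin{remark}\label{Poisson}
For $q=e^{h/4}$ the commutator of $X_T$ gives the bracket $\{\log x_e,\log x_f\}=\frac14\Lambda(e,f)$. Let $\varphi$ denote the position of an end on its horocycle, measured from the cilium. In the Weil--Petersson bracket, normalized so that $\Phi$ is Poisson, a pair of ends at $v$ contributes
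\[\tfrac14\operatorname{sgn}(\varphi_f-\varphi_e)-\frac{\varphi_f-\varphi_e}{2r(v)}.\]
The second term cancels on monomials of degree $0$. So the multiplicativity of $\Phi_T$ gives the Poisson property of $\Phi$ on loops. It extends to $\C(\s)$ by the Leibniz rule, because the $v$ and $r(v)$ are Casimirs and the square of an arc is a combination of loops.
\end{remark}

\subsection{The degree estimates}\label{degrees}

In this subsection $q^{1/2}=1$ and $x_e=\lambda(e)$. An \emph{elementary} diagram is either a reduced diagram, or a diagram without crossings, trivial components or peripheral loops which has just one arc, with both ends at the same puncture. We write $\lambda[C]=\Phi([C])$.

A \emph{multiloop} $\ell$ is a disjoint union of pairwise non-isotopic simple loops, none trivial or peripheral. With $i$ the geometric intersection number, put $(m,\ell)=\sum_em_e\,i(\ell,e)$ for an exponent $m$. Let $\deg_\ell$ of a Laurent polynomial be the largest value of $(m,\ell)$ on its exponents, and extend this to rational functions. The numbers $i(\ell,e)$ satisfy the tropical Ptolemy relation, so $\deg_\ell$ is unchanged by flips. It therefore does not depend on $T$.

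Fix a complete hyperbolic metric of finite area and geodesic representatives. Suppose that a loop $\delta$ enters a triangle through the side $a$, with the side $b$ on its left and $c$ on its right. By \cite[Appendix B]{RY}, $\lambda(\delta)$ is the trace of the product, along $\delta$, of the matrices
\[\begin{pmatrix}1&x_c/x_a\\0&x_b/x_a\end{pmatrix}\ \text{ for an exit through }b,\qquad\begin{pmatrix}x_c/x_a&0\\x_b/x_a&1\end{pmatrix}\ \text{ for an exit through }c.\]
Let $x^{g(\delta)}$ be the product of the upper left entries. The product of the lower right entries is $x^{-g(\delta)}$.

\begin{lemma}\label{deg}
Let $\ell$ be a multiloop and $\delta$ a simple loop, neither trivial nor peripheral.
\begin{enumerate}
\item[(a)] We have $\deg_\ell\lambda[C]\leq i(\ell,C)$ for every elementary $C$.
\item[(b)] If $\delta\subset\ell$, then $(g(\delta),\ell)=0$, and the part of $\lambda(\delta)$ with $(m,\ell)=0$ is $x^{g(\delta)}+x^{-g(\delta)}$.
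\item[(c)] If $\delta\not\subset\ell$, and all counterclockwise angles from $\delta$ to the edges are smaller than all those from $\delta$ to $\ell$, then $(g(\delta),\ell)=i(\ell,\delta)$.
\item[(d)] The vectors $g(\delta)$, for $\delta\subset\ell$, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
For an arc $\alpha$ we get $\deg_\ell\lambda(\alpha)=i(\ell,\alpha)$ by choosing a triangulation containing it. Now consider a loop $\delta$. If $\ell$ passes transversely through a point where $\delta$ meets an edge, move it slightly off that point.

At each crossing of $\delta$ with an edge, let $L$ and $R$ count the points of $\ell$ on that edge to the left and to the right of $\delta$. If $\delta\subset\ell$, the crossing itself adds $\frac12$ to each. Thus $L+R$ is the intersection number of $\ell$ with the edge. Add to the degree of each matrix entry the quantity $L$ or $R$ at the entrance, for row $1$ or $2$. Subtract $L$ or $R$ at the exit, for column $1$ or $2$. These corrections cancel in each term of the trace. The corrected degrees are
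\[\begin{array}{c|ccc}
&\text{upper left}&\text{lower right}&\text{off-diagonal}\\\hline
\text{exit }b&L_a-L_b&L_b-L_a&i(\ell,c)-R_a-R_b\\
\text{exit }c&R_c-R_a&R_a-R_c&i(\ell,b)-L_a-L_c
\end{array}\]
For an exit through $b$, the strands of $\ell$ which do not cross this segment of $\delta$ contribute $0$ to $L_a-L_b$. Each strand which meets $c$ is either counted by $R_a+R_b$ or crosses the segment. The other exit is symmetric. So every entry of the table is at most the number of crossings of the segment with $\ell$, which proves (a). If $\delta\subset\ell$, the diagonal degrees are $0$ and the off-diagonal ones are at most $-1$, which proves (b).

In (c), lift to the hyperbolic plane and consider a strand of $\ell$ crossing the segment. The angle sum of a triangle is less than $\pi$. Hence this strand can meet the entrance side only to the left of $\delta$, and the exit side only to the right. It therefore contributes $+1$ to the upper left degree, for either exit.

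For (d), each passage of $\delta$ through a corner contributes to $2g(\delta)$ the difference of the two sides of the corner, with a sign given by the orientation of $\s$. It follows that $g(\delta)_e=\pm(k-k')$, where $k$ and $k'$ count the passages through the two corners adjacent to $e$ at either one of its ends. If $\sum a_\delta g(\delta)=0$ with $a_\delta\in\Z$, the corner numbers of $\sum a_\delta\delta$ are thus constant around each puncture. They are then those of an integer combination of peripheral loops. A disjoint union of loops is determined by its corner numbers, so all $a_\delta$ vanish.
\end{proof}

\begin{proposition}\label{sep}
Let $\mathcal F$ be a finite set of elementary diagrams of the same degree $d$, and let $C\in\mathcal F$. There are a triangulation $T$ and an exponent $g$ such that $x^g$ has coefficient $1$ in $\lambda[C]$ and coefficient $0$ in $\lambda[C']$ for every other $C'\in\mathcal F$. In addition, we can require that
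\begin{enumerate}
\item[(i)] $(g,\ell)=i(\ell,C)$ for every $\ell$ in a given finite set of multiloops;
\item[(ii)] $T$ has only one end of an edge at a given puncture $u$, provided that $n\geq2$ and $d_u=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_0$ contain the arcs of $C$. In case (ii), join $u$ to another puncture by an arc disjoint from those of $C$, and include in $T_0$ this arc and the monogon around it.

Let $\gamma_j$ be the distinct loops of $C$, with multiplicities $k_j$. Let $T$ be obtained from $T_0$ by applying $M$ Dehn twists along each $\gamma_j$. A lift of this mapping class which preserves a lift of $\gamma_j$ shifts the ideal points on its two sides relative to each other by $Ml(\gamma_j)+O(1)$, as measured by projection to that geodesic. So, for the appropriate direction of twisting, the counterclockwise angles from the $\gamma_j$ to the edges of $T$ tend uniformly to $0$ as $M\to\infty$. The arcs of $C$ are still edges of $T$, and (ii) is preserved. Put
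\[x^g=\prod_{\alpha\subset C}x_\alpha\ \prod_jx^{k_jg(\gamma_j)},\]
the first product being over the arcs. By Lemma~\ref{deg}(b) and (c), property (i) holds for large $M$.

For $C'\in\mathcal F$, let $\ell(C')$ be formed by the loops of $C'$ and the non-peripheral boundary components of neighbourhoods of its arcs, each class taken once. We include these multiloops in (i). Suppose that $x^g$ occurs in $\lambda[C']$. By Lemma~\ref{deg}(a),
\[i(\ell(C'),C)=(g,\ell(C'))\leq i(\ell(C'),C')=0.\]
Each arc of $C'$ lies in a pair of pants cut out by $\ell(C')$, and is the only nontrivial simple arc with its endpoints there. Since $C$ has the same degree, it has the same arcs. Moreover, the distinct loops of $C$ and $C'$ together form a multiloop $\ell$.

Cancel the arcs, and let $k'_\delta$ be the multiplicities of the loops of $C'$. By Lemma~\ref{deg}(a) and (b), the part with $(m,\ell)=0$ of what remains of $\lambda[C']$ is
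\[\prod_\delta\big(x^{k'_\delta g(\delta)}+x^{-k'_\delta g(\delta)}\big).\]
By Lemma~\ref{deg}(d), this contains $\prod_jx^{k_jg(\gamma_j)}$ exactly when $C'=C$, and then with coefficient $1$.
\end{proof}

The expansion $\Psi_T([C'])$ has nonnegative coefficients and specializes to $\lambda[C']$, so the two have the same exponents in $x$. Proposition~\ref{sep} therefore has the following quantum form.
\begin{equation}\label{qsep}
\parbox{0.85\textwidth}{The coefficient of $x^g$ in $\Psi_T([C'])$ is $0$ if $C'\neq C$, and is a monomial in $q^{\pm1/2}$ and $H^{\pm1}$ if $C'=C$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{hom} and Lemma~\ref{limit}, only injectivity remains. Suppose that a nontrivial combination of bracelets has zero top row. Taking one column and the coefficient of one monomial in $V$, we get a nontrivial $\Bbbk$--linear relation among elements $\langle C\rangle_T$ of the same degree. Divide it by the highest possible power of $q^{1/2}-1$ and specialize. This gives a nontrivial relation among the functions $\lambda[C]$, contradicting Proposition~\ref{sep}.
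\end{proof}

In particular, the bracelets form a basis.

\subsection{The image}\label{image}

We first define the change of triangulation. Let $f\in X_T$ have degree $\mathbf 1_S$, and let $\eta=\mathbf 1_V-2\cdot\mathbf 1_S$. Write $f=pm^{-1}$, with $m$ a monomial and $p$ a polynomial in the edges of $T$, and regard $p$ and $m$ as elements of $\K$. For another triangulation $T'$, put
\[f^{T'}=\ev_+\Psi_{T'}(p)\,\big(\ev_\eta\Psi_{T'}(m)\big)^{-1}\]
in the skew field of fractions of $X_{T'}$. In other words, we substitute for each edge of $T$ its expansion in $T'$. The denominator is nonzero by Lemma~\ref{limit}. By \eqref{ev}, the result does not depend on the choice of $m$, and it is $\Bbbk$--linear in $f$. We let $U_S$ be the set of $f$ such that $f^{T'}\in X_{T'}$ for every $T'$.

For such an $f$, the elements $f$ and $f^{T'}$ specialize at $q^{1/2}=1$ to the same function on $\T^d(\s)$. Also, Lemma~\ref{clear} and \eqref{ev} give $(\langle C\rangle_T)^{T'}=\langle C\rangle_{T'}$. Hence $\langle C\rangle_T\in U_S$ for every reduced $C$ which ends at $S$.

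We use the following results of Li, over $\mathbb C$ and for $\s$ other than the three-punctured sphere. A \emph{tagged chart} is obtained from an ideal triangulation and a set $B\subset V$ by replacing each $x_e$ by $x_e\prod_{v\in B}r(v)^{d_v(e)}$; the customary change of variables in self-folded triangles is monomial and does not matter here. If $n\geq2$, a function which is Laurent in all tagged charts belongs to the tagged skein algebra, a subalgebra of $\Phi(\C(\s))$ \cite[Corollary 1.2]{Li}. If $n=1$, these charts cover the spectrum of the tagged skein algebra up to codimension two, and $\C(\s)$ is normal \cite[Theorems 1.1(2) and 6.1]{Li}. In that case such a function is integral over the tagged skein algebra, so again it lies in $\Phi(\C(\s))$.

\begin{lemma}\label{classical}
A function of degree $\mathbf 1_S$ which is a Laurent polynomial in every ideal triangulation is a linear combination of the $\lambda[C]$, with $C$ reduced and ending at $S$.
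\end{lemma}

\begin{proof}
On the three-punctured sphere, a monomial in the three edges joining distinct punctures is determined by its degree, and the claim is clear. Otherwise, recall that $r(v)$ is a Laurent polynomial in every triangulation, of degree $-2$ at $v$ and $0$ elsewhere. The substitution defining a tagged chart is therefore an involution. It sends our function $f$ to $f\prod_{v\in B\cap S}r(v)$, which is again Laurent. So $f$ is Laurent in all tagged charts and lies in $\Phi(\C(\s))$. This algebra is spanned by the homogeneous elements $\lambda[C]\prod r(v)^{k_v}$, and degree $\mathbf 1_S$ forces all $k_v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We must show that the $\langle C\rangle_T$ span $U_S$ over $\Bbbk$. Choose finitely many loops $\ell_j$ such that bounding all $i(\ell_j,C)$ leaves only finitely many reduced $C$. A filling collection will do, and the empty one for the three-punctured sphere. Given $f\in U_S$, choose $k$ with $\deg_{\ell_j}f\leq k$ for all $j$. Let $M$ be the span of the $\langle C\rangle_T$ of degree $\mathbf 1_S$ with all $i(\ell_j,C)\leq k$. By Lemma~\ref{deg}(a), the elements of $M$ satisfy the same degree bounds as $f$.

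By Lemma~\ref{classical}, $f$ specializes to a sum $\sum c_C\lambda[C]$. Apply Proposition~\ref{sep} with condition (i). It shows that $c_C$ is a coefficient of this function in some triangulation, hence an integer, and that $i(\ell_j,C)\leq k$ whenever $c_C\neq0$. With $\pi=q^{1/2}-1$, we can thus write
\[f=\sum c_C\langle C\rangle_T+\pi f_1,\]
where the sum belongs to $M$. Each $(\pi f_1)^{T'}$ is a Laurent polynomial which specializes to $0$, so it is divisible by $\pi$. Hence $f_1\in U_S$, and $f_1$ satisfies the same degree bounds.

Iterating, we get $f\in M+\pi^jX_T$ for all $j$. Apply Krull's intersection theorem in the free module on the finitely many monomials occurring in $f$ and $M$. It gives $a\in\Bbbk$ and $b_C\in\Bbbk$ with $(1+\pi a)f=\sum b_C\langle C\rangle_T$. This identity persists in every triangulation. By \eqref{qsep}, each $b_C$ is then divisible by $1+\pi a$. So $f\in M$.
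\end{proof}

\section{Positivity}

\subsection{The bracelets}

Call an element of $\widehat X_T$ \emph{positive} if its coefficients lie in $\N[q^{\pm1/2},H^{\pm1}]$. Call $F\in\K$ \emph{Laurent positive} if $\Psi_T(F)$ is positive for every $T$. Plain bracelets are Laurent positive by Proposition~\ref{Psi}.

Conversely, let $F$ be a combination of plain elementary bracelets of degree $d$, with one representative for each diagram. By \eqref{qsep}, if $F$ is Laurent positive then its coefficients are positive. If $n\geq2$ and $d_u=0$, it is enough for this to test the triangulations with a single end at $u$.

\begin{lemma}\label{arcs}
A simple arc joining two distinct punctures is Laurent positive, whatever the signs of its ends.
\end{lemma}

\begin{proof}
Let $\beta$ be a plain simple arc from $u$ to $v\neq u$.

Suppose first that $T$ has a single end at $u$. It belongs to an edge $e$ enclosed by a monogon $f\in T$. Apply (J) at $u$ to $w_u(e)e$, using (T) to arrange the angles. One term contains a trivial arc and vanishes. The other is $f$ times a monomial in $q^{1/2}$ and $H$. The remaining edges are fixed by $w_u$. Hence $\Psi_Tw_u$ sends every edge, and every $H_{v'}$, to a positive monomial. Write $\beta m=p$ as in Lemma~\ref{clear}. The polynomial $p$ has positive coefficients because $\Psi_T(\beta)$ does. Applying $\Psi_Tw_u$, we see that $\Psi_T(w_u\beta)$ is positive.

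Now let $T$ be arbitrary. Choose an edge $e$ of $T$ from $u$ to some $u'\neq u$. By (J) and the other relations, $F=w_u(\beta)e$ is a combination of plain elementary bracelets with ends at $v$ and $u'$, possibly equal. Its expansion is positive in every triangulation with a single end at $u$. So its coefficients are positive and it is Laurent positive. Thus $\Psi_T(w_u\beta)=\Psi_T(F)x_e^{-1}$ is positive. This proves the lemma for arcs with one negative end.

For two negative ends, keep $T$ and $e$, and put $F=w_uw_v(\beta)e$. Then $w_v(F)=w_u(\beta)w_v(e)$ is a product of two arcs with at most one negative end each, so it is Laurent positive. It is a combination of plain bracelets, with ends at $v$ and $u'$ if $u'\neq v$, and without ends otherwise. Its coefficients are therefore positive. Applying $w_v$ again, we write $F$ as a positive combination of bracelets with at most one negative end. Each of these is a product of Laurent positive factors. So $\Psi_T(w_uw_v\beta)=\Psi_T(F)x_e^{-1}$ is positive.
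\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(a)]
If $C$ is reduced, then $[C]^\varepsilon$ is a product of signed simple arcs and of a bracelet without arcs. By Lemma~\ref{arcs}, all entries of $\Phi_T([C])$ have nonnegative coefficients. Conversely, if the top row of $\Phi_T(a)$ has nonnegative coefficients for every $T$, then \eqref{qsep} shows that the bracelet coefficients of $a$ are nonnegative. This proves the second assertion. The first follows by applying it to a product of two bracelets, since $\Phi_T$ is a homomorphism.
\end{proof}

\subsection{The refined bracelets}

Assume that $\s$ is not a sphere with three or four punctures. For a simple arc $\alpha$ with distinct endpoints, the loop $\bar\alpha$ is then non-peripheral and determines $\alpha$. The refined bracelets are unitriangular with respect to the bracelets, so they form a basis.

The relations of $\AS_q(\s)$ are homogeneous when $v$ is given degree $-2$ at $v$. Each structure constant thus involves a single monomial in $V$, and we may set all $v=1$. Resolving both ends of $\alpha^2$ gives
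\[\alpha^2=\bar\alpha+(q+q^{-1})^2-q^2-q^{-2}=\bar\alpha+2.\]
Hence $\Ch_j(\bar\alpha)=\Ch_{2j}(\alpha)$ and $\alpha\Ch_j(\bar\alpha)=\Ch_{2j+1}(\alpha)+\Ch_{2j-1}(\alpha)$ for $j\geq1$. In particular, every bracelet is a sum of refined bracelets.

A \emph{primitive curve} is an arc $\alpha$ as above, or a simple loop which is not trivial, peripheral or of the form $\bar\alpha$. For a loop $\delta$ we put $\bar\delta=\delta$. The refined bracelets are the products of \emph{blocks} $\Ch_m(\delta)$, $m\geq1$, over distinct disjoint primitive curves. We write $i(\ell,\{C\})=i(\ell,C)$.

\begin{lemma}\label{shift}
Let $\delta$ be primitive and let $B$ be a refined bracelet with $k=i(\bar\delta,B)>0$. There are elements $B_j$, $j\in\Z$, with $B_0=B$, such that
\[\delta B_j=B_{j+1}+B_{j-1}+E_j.\]
Each $B_j$ is a power of $q^{1/2}$ times a refined bracelet with $i(\bar\delta,\cdot)=k$. Each $E_j$ is a combination of refined bracelets with $i(\bar\delta,\cdot)<k$.
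\end{lemma}

\begin{proof}
Put the diagram $C$ of $B$ in minimal position with $\bar\delta$. Suppose first that $\delta$ is a loop, as in \cite[Proposition 3.1]{ASS}. Then $C$ crosses an annulus around $\delta$ in $k$ strands. The two constant resolutions of $\delta C$ have coefficients $q^{\pm k}$, and rotate these strands by one step in opposite directions. Any other resolution has two adjacent crossings resolved differently. This produces a strand parallel to the boundary of the annulus, and lowers $i(\bar\delta,\cdot)$.

If $\delta$ is an arc, consider the double cover of the disc bounded by $\bar\delta$, branched at the two punctures. It is an annulus whose core covers $\delta$, and $C$ lifts to $k$ strands crossing it. An interior crossing lifts to two crossings, and a common end to one. The resolutions of $\delta C$ correspond to the symmetric resolutions upstairs, each crossing upstairs having weight $q^{\pm1/2}$. Again the constant resolutions are opposite rotations, now with coefficients $q^{\pm k/2}$. The others contain a boundary-parallel strand and lower $i(\bar\delta,\cdot)$.

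In both cases we get an invertible operation $\rho$ on diagrams, with
\[\delta C=q^\kappa\rho C+q^{-\kappa}\rho^{-1}C+\text{lower terms},\qquad\kappa=k\text{ or }k/2.\]
It changes nothing outside the annulus or disc and creates no boundary-parallel strand. So $\rho^{\pm1}C$ is reduced and in minimal position with $\bar\delta$. The components of $C$ which miss $\bar\delta$ are unchanged, and the others are replaced by components which still meet it. The product of the blocks which meet $\bar\delta$ differs from its underlying diagram by lower terms. The formula therefore holds for refined bracelets as well, and we take $B_j=q^{j\kappa}\{\rho^jC\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(b)]
We follow the induction of \cite[Theorem 3.4]{ASS}, counting an arc as half of a loop. To a block $\Ch_m(\delta)$ associate $m\delta$ if $\delta$ is a loop, and $\frac m2\bar\delta$ if it is an arc. For refined bracelets $A$ and $B$, let $I(A,B)\in\frac14\N$ be the intersection number of the associated weighted multiloops. We have $i(\ell,\bar\alpha)=2i(\ell,\alpha)$ for every loop $\ell$, and resolutions create no intersection with $\ell$. So every refined bracelet $Z$ occurring in $AB$ satisfies
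\begin{equation}\label{filt}
I(A',Z)\leq I(A',A)+I(A',B)\qquad\text{for all }A'.
\end{equation}
We show by induction on $I=I(A,B)$ that $AB$ has nonnegative coefficients.

If $I=0$, the primitive curves of $A$ and $B$ are equal or disjoint. The claim then follows from $\Ch_a\Ch_b=\Ch_{a+b}+\Ch_{|a-b|}$.

Let $I>0$, and suppose that $A=A'A''$, where $A''$ is a block with $I(A'',B)>0$. If $I(A',B)>0$, the induction hypothesis applies to $A''B$. By \eqref{filt} it also applies to $A'Z$ for each term $Z$ of $A''B$, and we are done. If $I(A',B)=0$, then \eqref{filt} and the case $I=0$ reduce the claim to $A''B$. Reflecting the interval reverses products, inverts $q$ and fixes the basis, so the same argument applies to $B$. We are left with $A=\Ch_m(\delta)$ and $B=\Ch_{m'}(\delta')$.

If $m=m'=1$, the claim follows from part (a), since bracelets are sums of refined bracelets. Otherwise we may assume by reflection that $m\geq2$. Let $\mathsf S_p=\Ch_p+\Ch_{p-2}+\cdots$, ending with $\Ch_1$ or $1$, be the Chebyshev polynomial of the second kind. Both families satisfy the recursion $y_{p+1}=\delta y_p-y_{p-1}$. By induction on $m$, Lemma~\ref{shift} gives
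\[\Ch_m(\delta)B=B_m+B_{-m}+\sum_{|j|<m}\mathsf S_{m-1-|j|}(\delta)\,E_j.\]
Since $I(\delta,B_j)=I/m<I$, the product $\delta B_j$ has nonnegative coefficients. So does $E_j$, which has no basis element in common with $B_{j\pm1}$. Each term $Z$ of $E_j$ satisfies $I(\Ch_p(\delta),Z)<I$ for $1\leq p<m$. The induction hypothesis now applies to all the products on the right.
\end{proof}

\begin{remark}\label{small}
On the three-punctured sphere $\alpha^2=q+2+q^{-1}$, so the $\Ch_{2j+1}(\alpha)$ are all proportional. On the four-punctured sphere, two disjoint arcs $\alpha$ and $\alpha'$ are surrounded by the same loop $\gamma$. Since $\Ch_3(\alpha)=\alpha(\gamma-1)$ and $\Ch_5(\alpha)=\alpha(\gamma^2-\gamma-1)$, we have
\[\Ch_3(\alpha)\Ch_3(\alpha')+\Ch_3(\alpha)\alpha'=\Ch_5(\alpha)\alpha'+\alpha\alpha'.\]
In neither case can the products of disjoint blocks form a basis. Part (a) of Theorem~\ref{C} holds for both surfaces.
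\end{remark}

\begin{thebibliography}{99}

\bibitem{ASS} S. Arthamonov, D. Sarafannikov and D. Solovyev, \emph{Proof of Thurston's positivity conjecture}, arXiv:2612.36669.

\bibitem{BKL} W. Bloomquist, H. Karuo and T. L\^e, \emph{Degenerations of skein algebras and quantum traces}, Trans. Amer. Math. Soc. 378 (2025), 6049--6108.

\bibitem{BW} F. Bonahon and H. Wong, \emph{Quantum traces for representations of surface groups in $SL_2(\mathbb C)$}, Geom. Topol. 15 (2011), 1569--1615.

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018).

\bibitem{GS} A. Goncharov and L. Shen, \emph{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. 327 (2018), 225--348.

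\bibitem{HW} M. Huang and Z. Wang, \emph{Generalized quantum cluster structure of reduced L\^e--Roger--Yang skein algebras and their Frobenius maps}, arXiv:2610.04823.

\bibitem{Ka} H. Karuo, \emph{On positivity of Roger--Yang skein algebras}, arXiv:2308.01282.

\bibitem{Le} T. L\^e, \emph{Quantum Teichm\"uller spaces and quantum trace map}, J. Inst. Math. Jussieu 18 (2019), 249--291.

\bibitem{Li} E. Li, \emph{Skein and cluster algebras of punctured surfaces}, arXiv:2503.15037.

\bibitem{MQ} T. Mandel and F. Qin, \emph{Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem{MW} H.-B. Moon and H. Wong, \emph{Consequences of the compatibility of skein algebra and cluster algebra on surfaces}, arXiv:2201.08833.

\bibitem{Mu} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. 7 (2016), 435--503.

\bibitem{Pe} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

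\bibitem{RY} J. Roger and T. Yang, \emph{The skein algebra of arcs and links and the decorated Teichm\"uller space}, J. Differential Geom. 96 (2014), 95--140; arXiv:1110.2748.

\end{thebibliography}

\end{document}
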